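\documentclass[final,1p,times]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\eqn}[1]{Eq.\,(\ref{#1})}
\newcommand{\ave}[1]{\langle #1 \rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bp}{\mathbf{b}_\perp}

\begin{document}

\begin{frontmatter}

\title{Hydrodynamic Initial Conditions from Two-Sided Bounds on the Proton Phase-Space Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wehrl entropy of the proton has been proposed as the initial condition for hydrodynamics in small systems. Its proportionality to the gluon density and its additivity were assumed, and its normalization was left free. We derive upper and lower bounds on this entropy for arbitrary light-cone wave functions. After eikonal scattering on a target that randomizes colour cell by cell, the vacuum-subtracted Wehrl entropy lies between $0.9388$ and $1$ per gluon, up to an explicit correction given by the double gluon distribution. Both constants are optimal, and all correlations between cells are included. In the dilute limit this fixes every eccentricity of the entropy profile to within $0.032$. Further bounds cover high density, where the growth is logarithmic, and targets of arbitrary opacity and correlation. Without the scattering, additivity can fail. The main tool is a strengthening of Lieb's inequality whose sharp constant does not depend on the number of modes.
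\end{abstract}

\end{frontmatter}

\section{Introduction}

Collective flow signals in $pp$ and $pA$ collisions are widely modelled with relativistic hydrodynamics \cite{nagle}. Such calculations start from an entropy profile, whereas the incoming proton is a pure quantum state.

Rabelo-Soares, Vujanovic and Torrieri \cite{rvt,rvtlong} proposed to bridge this gap with the Wehrl entropy \cite{wehrl} of the smeared Wigner functional, a quantity used earlier for entropy growth in field theory \cite{kunihiro}. They estimate its density from the impact-parameter gluon distribution $\bar G$ as
\begin{equation}
\label{ansatz}
s(x,\bp)=\mathcal N\int_0^\Lambda d^2Q\,\bar G(x,\bp,Q^2),
\end{equation}
with $\mathcal N$ undetermined, and they take the entropy to be extensive. Related entropies have been computed from one-parton Husimi distributions \cite{hatta,spectator,wang}, from the dipole cascade \cite{kl}, and in models of the wave function before and after scattering \cite{dks,kovner,serino}. Estimates that count gluons or independent domains appear in \cite{kutak,muller}. For general states, Bondarenko, Ouchen and Prygarin \cite{bop} recently showed that parton densities bound the von Neumann entropy only from above, and noted that the relation of parton data to the entropy of the state is also in question for the Wehrl entropy.

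In this work we bound the Wehrl entropy of the many-gluon state from both sides. The lower bounds use colour symmetry and the single and double gluon distributions. They need no Gaussian approximation, and they allow arbitrary phases between Fock components. The main results are Eqs.\,(\ref{general}) and (\ref{black}). They give conditions under which \eqn{ansatz} holds, and they fix $\mathcal N$.

\section{Phase-Space Description of the Gluon Field}

We use light-cone gauge, a transverse lattice of spacing $\sim\Lambda^{-1}$, and discrete nonzero momentum fractions. Let $\rho$ be the reduced state of $M$ gluon modes $a_i$, and let $N=\sum_i a_i^\dagger a_i$. We assume $\ave{N^2}<\infty$ throughout. We smear the Wigner functional with the vacuum width of each mode, so that $\Lambda$ enters as the cutoff. The result is the Husimi distribution $H(\alpha)=\langle\alpha|\rho|\alpha\rangle$, where $|\alpha\rangle$ is a coherent state. With $d\alpha=d^{2M}\alpha/\pi^M$, the entropy is
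\begin{equation}
S(\rho)=-\int d\alpha\,H\ln H-M .
\end{equation}
The subtracted term is the vacuum value, which carries the power divergence noted in \cite{rvt}.

The functional $S$ is concave, and it is invariant under displacements and unitary rotations of the modes. It obeys
\begin{equation}
\label{basic}
0\le S(\rho)\le M\ln\left(1+\ave N/M\right)\le\ave N .
\end{equation}
The lower bound is Lieb's theorem \cite{lieb}. The upper bound holds because a Gaussian maximizes entropy at fixed $\int d\alpha\,H|\alpha|^2=\ave N+M$. For two sets of modes, the chain rule for classical entropy gives (see also \cite{floerchinger})
\begin{equation}
\label{chain}
S(\rho_{AB})-S(\rho_B)=\int d\beta\,H_B(\beta)\,S(\rho_{A|\beta}),
\qquad
\rho_{A|\beta}=\frac{\langle\beta|\rho_{AB}|\beta\rangle}{H_B(\beta)} .
\end{equation}
The states $\rho_{A|\beta}$ average to $\rho_A$. The right side is nonnegative, so discarding modes cannot raise $S$.

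We need more than $S\ge0$. Take two copies $\rho\otimes\rho$, with modes $a$ and $a'$. Let $N_-$ count the quanta in the modes $a_-=(a-a')/\sqrt2$, and let $q_k$ be the probability that $N_-=k$. Let $\mathcal L_t$ be the loss channel that keeps each gluon with probability $t$. Then, for every state and every $M$,
\begin{equation}
\label{key}
S(\rho)\ge1-q_0,
\qquad
q_0=2^M\int d\alpha\,H^2=\tr\left[(\mathcal L_{1/2}\rho)^2\right].
\end{equation}
The prefactor $1$ is optimal, since a thermal mode of occupation $n\to0$ has $S=\ln(1+n)$ and $1-q_0=n/(1+n)$. The proof has three steps.

\paragraph{Heat flow}
Suppose first that $\rho$ has bounded gluon number. In the Bargmann representation, $H(\bar z)=e^{-|z|^2}f(z)$ with $f=\|\Psi(z)\|^2$. Here $\Psi$ is a finite vector of holomorphic polynomials that purifies $\rho$. Following the standard interpolation of \cite{bakry}, define
\[
d\mu_t=\frac{e^{-|z|^2/t}}{(\pi t)^M}\,d^{2M}z,
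\qquad
f_t(z)=\int d\mu_{1-t}(\xi)\,f(z+\xi),
\qquad
\Delta=\sum_i\partial_i\bar\partial_i .
\]
For $t<1$, $f_t$ is a polynomial bounded below by a positive constant, and $\partial_tf_t=-\Delta f_t$. Integration by parts gives
\[
\frac{d}{dt}\int d\mu_t\,f_t\ln f_t=\int d\mu_t\,\frac{|\partial f_t|^2}{f_t}.
\]
We also have $\int d\mu_tf_t=1$, $\int d\mu_t\Delta f_t=\ave N$ and $S=\ave N-\int d\mu_1f\ln f$. Therefore
\begin{equation}
\label{flow}
S(\rho)=\int_0^1dt\int d\mu_t\,\frac{D_t}{f_t},
\qquad
D_t=f_t\Delta f_t-|\partial f_t|^2 .
\end{equation}

\paragraph{Removing the denominator}
Regard $\Psi_t(z)=\Psi(z+\cdot)$ as a vector in $L^2(\mu_{1-t})$, so that $f_t=\|\Psi_t\|^2$. Lagrange's identity gives
\begin{equation}
\label{lagrange}
D_t=\frac12\sum_i\left\|\partial_i\Psi_t\otimes\Psi_t-\Psi_t\otimes\partial_i\Psi_t\right\|^2=\sum_j|h_j(z)|^2 ,
\end{equation}
where the $h_j$ are finitely many holomorphic polynomials. Holomorphic hypercontractivity \cite{janson,carlen} states that $(\int d\mu_t|h|)^2\ge\int d\mu_{t/2}|h|^2$ for any such polynomial, in any dimension. Applying the Cauchy--Schwarz inequality, Minkowski's inequality and hypercontractivity in turn,
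\begin{equation}
\label{hyper}
\int d\mu_t\frac{D_t}{f_t}
\ge\Big(\int d\mu_t\sqrt{D_t}\Big)^2
\ge\sum_j\Big(\int d\mu_t|h_j|\Big)^2
\ge\int d\mu_{t/2}\,D_t .
\end{equation}

\paragraph{Two copies}
Write $\Xi=\Psi(z_1)\otimes\Psi(z_2)$ and $z_\pm=(z_1\pm z_2)/\sqrt2$. By \eqn{lagrange}, $D_t(z)$ is the average of $\|\partial_{z_-}\Xi\|^2$ at $z_{1,2}=z+\xi_{1,2}$, with $\xi_{1,2}$ drawn independently from $\mu_{1-t}$. If $z$ is drawn from $\mu_{t/2}$, then $z_+$ and $z_-$ are independent, with laws $\mu_1$ and $\mu_{1-t}$. The part of $\Xi$ of degree $k$ in $z_-$ has squared Fock norm $q_k$, and different degrees are orthogonal. Hence
\[
\int d\mu_{t/2}\,D_t=\sum_{k\ge1}k(1-t)^{k-1}q_k .
\]
Integrating over $t$ and using Eqs.\,(\ref{flow}) and (\ref{hyper}) gives $S\ge1-q_0$. For a general state, project onto $N\le L$, normalize, and let $L\to\infty$. Both $q_0$ and $\ave N$ converge, and Fatou's lemma for $f\ln f\ge-1/e$ gives $S(\rho)\ge\limsup S(\rho_L)$.

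Setting $z_-=0$ in $\Xi$ gives $q_0=\int d\mu_{1/2}f^2=2^M\int d\alpha\,H^2$. For the second form of $q_0$, recall that $(-1)^{N_-}$ swaps the two copies \cite{daley}. Loss commutes with rotations of the modes, so $\tr[(\mathcal L_t\rho)^2]=\sum_kq_k(1-2t)^k$, as in \cite{lupu}. Taking $t=1/2$ completes the proof of \eqn{key}.

\medskip
A weaker form will also be useful. The operator $N_-$ commutes with $N+N'$ and does not exceed it. Thus $1-q_0$ is at least the expectation of $N_-/(N+N')=\int_0^1d\lambda\sum_ia_{-,i}^\dagger\lambda^{N+N'}a_{-,i}$, where the ratio is zero on the vacuum. With $Z(\lambda)=\ave{\lambda^N}$ and $\dot Z=dZ/d\lambda$, this reads
\begin{equation}
\label{zbound}
S(\rho)\ge\int_0^1d\lambda\,\Big[Z\dot Z-\sum_i|\ave{\lambda^Na_i}|^2\Big].
\end{equation}

Earlier refinements of Lieb's theorem bound $S$ through the von Neumann entropy \cite{depalma} or the distance to the coherent states \cite{fnt}. Equation (\ref{zbound}) yields a bound of the second kind with an explicit constant independent of $M$:
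\begin{equation}
\label{stability}
S(\rho)\ge\tfrac14(1-T)\ge\tfrac1{16}\min_\alpha\big\|\rho-|\alpha\rangle\langle\alpha|\big\|_1^2,
\qquad T=\max_\alpha H(\alpha).
\end{equation}
To see this, displace the maximum to the origin, so that $Z(0)=T$ and $\langle0|a_i\rho|0\rangle=0$. By Cauchy--Schwarz the sum in \eqn{zbound} is at most $(Z-T)\dot Z$. Hence $S\ge T(1-T)$, which suffices for $T\ge1/2$. If $T<1/2$, by continuity some $\mathcal L_t\rho$ has maximum $1/2$. Its entropy is \eqn{flow} with upper limit $t$, so $S(\rho)\ge S(\mathcal L_t\rho)\ge1/4$. The last step in \eqn{stability} is the usual bound on trace distance by fidelity.

\section{Entropy of a Hydrodynamic Cell}

A cell $c$ consists of the gluon modes in a transverse region and a window of $x$, with all eight colours. Let $N_c$ be its gluon number and $M_c$ its number of modes. We describe it by
\begin{equation}
n_c=\ave{N_c}=\int_cdx\,d^2\bp\,\bar G(x,\bp,\Lambda^2),
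\quad
F_c=\ave{N_c(N_c-1)},
\quad
u_c=P(N_c\ge1).
\end{equation}
Here $F_c$ is the double gluon distribution with both gluons integrated over the cell. The Bonferroni and Cauchy--Schwarz inequalities give
\begin{equation}
\label{ubound}
\max\Big\{n_c-\frac{F_c}2,\ \frac{n_c^2}{n_c+F_c}\Big\}\le u_c\le n_c .
\end{equation}

The proton is a colour singlet, so the reduced state of any cell commutes with colour rotations. We drop the index $c$ and show that every such state obeys
\begin{align}
S&\ge u-\tfrac9{32}u^2\ge\tfrac{23}{32}u, \label{cellA}\\
S&\ge\kappa n-F,\qquad \kappa=1+\ln8-\psi(9)=0.9388\ldots, \label{cellB}\\
S&\ge\ave{\ln(1+2K)}\ge\frac{n}{8y}\ln(1+2y),\qquad y=1+\frac{8F}{27n}. \label{cellC}
\end{align}
Here $\psi$ is the digamma function, and $K$ counts the gluons whose colour is the matrix unit $E_{13}$.

\paragraph{Derivation of \eqn{cellA}}
Let $\nu$ be the weight of $\mathcal L_{1/2}\rho$ outside the singlet sector. This state is colour invariant, and every non-singlet multiplet made of gluons has dimension at least eight. Its purity is therefore at most $(1-\nu)^2+\nu^2/8$, and \eqn{key} gives $S\ge2\nu-\frac98\nu^2$.

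The singlet projector commutes with $N$, so $\nu$ can be evaluated separately for each initial gluon number $k$. For $k\ge1$, the singlet weight after the loss is $2^{-k}\sum_A\ave{\Pi_A}$. The sum runs over subsets $A$ of the $k$ gluons, and $\Pi_A$ projects $A$ onto a singlet. Adding one gluon to a singlet gives an octet, so $\Pi_A\Pi_{A\cup\{1\}}=0$ whenever $1\notin A$. Pairing the subsets in this way bounds the singlet weight by $1/2$. Thus $u/2\le\nu\le1$. The concave function $2\nu-\frac98\nu^2$ takes the values $u-\frac9{32}u^2$ and $\frac78$ at the ends of this interval, and the first is the smaller.

\paragraph{Derivation of \eqn{cellB}}
By the truncation used above, we may assume bounded gluon number. An invariant state is a mixture of states that each contain one type of colour multiplet, so by concavity we may assume a single type. Put $p_k=P(N=k)$. If the type is not the octet, then $p_1=0$ and $\kappa n-F\le0\le S$.

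For the octet, $p_0=0$, so $\Psi(0)=0$. Let $\bar\rho=\sum_kp_k\rho^{(k)}$ be the part of $\rho$ that is diagonal in $N$. Averaging over the phase $\varphi$, put $\Ent g=\ave{g\ln g}_\varphi-\ave g_\varphi\ln\ave g_\varphi$. Then
\[
S(\bar\rho)-S(\rho)=\int d\mu_1(z)\,\Ent\|\Psi(e^{i\varphi}z)\|^2 .
\]
For a polynomial $h(\zeta)=\sum_{j\ge0}c_j\zeta^j$ on the unit circle, Weissler's inequality \cite{weissler} states that $\|h(\sqrt{2/p}\,\cdot)\|_p\le\|h\|_2$ for $p\ge2$. Its derivative at $p=2$ is $\Ent|h|^2\le\sum_jj|c_j|^2$. We apply this to each component of $\Psi(\zeta z)/\zeta$. Since $\Ent$ is convex and homogeneous, it is subadditive, and we obtain $S(\bar\rho)-S(\rho)\le\sum_k(k-1)p_k$. By concavity,
\[
S(\rho)\ge\sum_{k\ge1}p_k\left[S(\rho^{(k)})-(k-1)\right].
\]
It remains to check that each bracket is at least $\kappa k-k(k-1)$.

For $k=1$, Schur's lemma makes $\rho^{(1)}$ a mixture of colour-averaged states of one kinematic mode. Each has $f=|z|^2/8$ with $z\in\mathbb C^8$, and hence $S=1-\int d\mu_1f\ln f=\kappa$.

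For $k=2$, the state $\mathcal L_{1/2}\rho^{(2)}$ is a mixture of zero, one and two gluons with weights $\frac14,\frac12,\frac14$. The last two components are octets, so the purity is at most $\frac1{16}+\frac18(\frac14+\frac1{16})=\frac{13}{128}$. By \eqn{key}, the bracket is at least $-\frac{13}{128}>2\kappa-2$.

For $k\ge3$ it is enough that $S\ge0$ and $(k-1)^2\ge k$.

\paragraph{Derivation of \eqn{cellC}}
Lieb and Solovej \cite{ls} proved that the $SU(M)$ Wehrl entropy of $k$ bosons is smallest when all of them occupy one mode. At fixed $k$, $H$ is the $SU(M)$ Husimi function times a fixed radial factor, so the same state minimizes $S$. The minimum is $\sigma_k=k+\ln k!-k\psi(k+1)$. We have $\sigma_0=0$ and
\[
\sigma_k-\sigma_{k-1}=\ln k-\psi(k)
\ge\frac1{2k}+\frac1{12k^2}-\frac1{120k^4}
\ge\frac1{2k}+\frac1{18k^3}
\ge\frac12\ln\frac{2k+1}{2k-1},
\]
so $\sigma_k\ge\frac12\ln(1+2k)$.

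Now discard all colours except $E_{13}$ and $E_{23}$. Diagonal $SU(3)$ matrices rotate the phases of these two colours independently. In \eqn{chain}, the state of the first colour and the conditional states of the second are therefore diagonal in their gluon numbers. Both numbers are distributed as $K$. Concavity gives $S\ge2\ave{\sigma_K}\ge\ave{\ln(1+2K)}$.

Schur's lemma gives $\ave K=n/8$. It also gives $\ave{K(K-1)}\le F/27$, because the two-gluon colour matrix is invariant with trace $F$, and $E_{13}\otimes E_{13}$ lies in the single $\mathbf{27}$ of $\mathbf8\otimes\mathbf8$. Hence $\ave{K^2}/\ave K\le y$. The function $\ell(k)=k^{-1}\ln(1+2k)=\int_0^2d\lambda/(1+\lambda k)$ is convex and decreasing. Jensen's inequality with weight $K$ then gives $\ave{K\ell(K)}\ge\ave K\ell(y)$, which completes the proof.

\medskip
Combining Eqs.\,(\ref{basic}), (\ref{ubound}) and (\ref{cellA}), every cell of an isolated proton satisfies
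\begin{equation}
\label{onecell}
n-\tfrac12F-\tfrac9{32}n^2\le S\le n .
\end{equation}
Dilute unpaired gluons thus carry one unit of entropy each, as a consequence of colour neutrality. The coefficient of $F$ is optimal. Squeezing the eight real colour components of one mode equally gives a singlet with $S=4\ln(1+n/8)$ and $F=n+\frac54n^2$. As $n\to0$, it has half a unit of entropy per gluon.

\section{From the Gluon Distribution to Initial Conditions}

The entropies of separate cells need not add. Take a coherent state of mean number $\bar N$ in one kinematic mode spread thinly over many cells, and average it over global colour rotations. Then $F_c=n_c^2$, and by \eqn{onecell} the cell entropies sum to nearly $\bar N$. But only eight modes are occupied, so the total entropy is at most $8\ln(1+\bar N/8)$. We now show that the collision removes this possibility.

In eikonal scattering, each gluon is rotated by the adjoint Wilson line $U(\bp)$ of the target \cite{kw}. The outgoing state is $\rho=\E[\hat U\rho^{\rm in}\hat U^\dagger]$, where $\hat U$ is the rotation on Fock space and $\E$ averages over the target. This leaves $n_c$, $F_c$ and $u_c$ unchanged. Choose disjoint cells. For a cell $c$ and any set $X$ of other cells, define
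\begin{equation}
s_c=S(\rho_{cX})-S(\rho_X).
\end{equation}
If $X$ is empty, $s_c$ is the entropy of the cell alone. If the cells are ordered and $X$ contains those before $c$, then $\sum_cs_c$ is exactly the total entropy. The bounds below hold for every choice of $X$.

Let $U_c$ be the rotation of the modes of $c$, and let $\mathcal T$ be any information about the target that fixes the Wilson lines on $X$. Using the operator norm, define the opacity
\begin{equation}
w_c=1-\E\,\big\|\,\E[U_c\,|\,\mathcal T]\,\big\|^2 .
\end{equation}
For every incoming state and every target ensemble,
\begin{equation}
\label{general}
\tfrac12w_cu_c\le s_c\le M_c\ln\left(1+\frac{n_c}{M_c}\right)\le n_c .
\end{equation}

Call a cell \emph{black} if the ensemble is unchanged when the Wilson lines of that cell alone are multiplied on the left by any fixed element of $SU(3)$. An example is a target made of independent, uniformly distributed colour domains, which idealizes the picture of \cite{domains}. For a black cell and every incoming state,
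\begin{equation}
\label{black}
s_c\ge\max\left\{\kappa n_c-F_c,\ \ \frac{23}{32}u_c,\ \ \frac{n_c}{8y_c}\ln(1+2y_c)\right\},
\qquad y_c=1+\frac{8F_c}{27n_c}.
\end{equation}
Through \eqn{ubound}, all the lower bounds can be evaluated from $n_c$, $F_c$ and $w_c$.

\paragraph{Derivation of \eqn{black}}
The state $\rho_{cX}$ commutes with colour rotations of $c$ alone. Each conditional state $\rho_{c|\beta}$ in \eqn{chain} is therefore colour invariant, and obeys Eqs.\,(\ref{cellA})--(\ref{cellC}). The quantities $\kappa n-F$, $\frac{23}{32}u$ and $\ave{\ln(1+2K)}$ are linear in the state, so they average to their values in $\rho_c$. The second inequality of \eqn{cellC} is then applied to $\rho_c$.

\paragraph{Derivation of \eqn{general}}
By \eqn{chain} and concavity, $s_c\le S(\rho_c)$, and \eqn{basic} gives the upper bound. For the lower bound, fix $\mathcal T$. Put $R=\E[U_c|\mathcal T]$ and $\Phi_{\mathcal T}(\omega)=\E[\hat U_c\,\omega\,\hat U_c^\dagger|\mathcal T]$, where $\omega$ is any state of the cell. This channel preserves $Z$ and multiplies the vector $\ave{\lambda^Na}$ by $R$. By Cauchy--Schwarz, $\sum_i|\ave{\lambda^Na_i}_\omega|^2\le Z\dot Z$. Equation (\ref{zbound}) then gives
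\begin{equation}
\label{channel}
S(\Phi_{\mathcal T}\,\omega)\ge\tfrac12\left(1-\|R\|^2\right)\left(1-Z(0)^2\right)\ge\tfrac12\left(1-\|R\|^2\right)u(\omega).
\end{equation}
Since $\mathcal T$ fixes $U_X$, the conditional states are mixtures of such outputs:
\[
H_X(\beta)\,\rho_{c|\beta}=\E\,\Phi_{\mathcal T}(\omega_{\mathcal T,\beta}),
\qquad
\omega_{\mathcal T,\beta}=\langle U_X^{-1}\beta|\rho^{\rm in}_{cX}|U_X^{-1}\beta\rangle .
\]
The unnormalized states $\omega_{\mathcal T,\beta}$ integrate over $\beta$ to $\rho_c^{\rm in}$ for each $\mathcal T$. The last expression in \eqn{channel} is linear in $\omega$, so concavity gives $s_c\ge\frac12w_cu_c$.

\medskip
The opacity can be evaluated for a correlated target. In the McLerran--Venugopalan model \cite{mv}, let $\mathcal T$ be the field outside a disc of radius $L$ that contains $c$ and does not meet $X$. The field inside is its conditional mean plus an independent Gaussian remainder. Let $v(\bp)$ be the variance of one colour component of this remainder in $g\int dx^+A^-$. Because $T^aT^a=3$, averaging slice by slice in $x^+$ gives $e^{-3v/2}$ times a unitary matrix. Hence
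\begin{equation}
w_c=1-\exp\Big[-3\min_{\bp\in c}v(\bp)\Big].
\end{equation}
In the continuum, with constant charge variance $g^2\mu^2$, the covariance of the remainder is $g^4\mu^2$ times the clamped Green function of $\nabla^4$ on the disc \cite{boggio}. At distance $r$ from the centre, $v=g^4\mu^2(L^2-r^2)^2/(16\pi L^2)$. Taking disjoint discs, each with a concentric cell of radius $L/2$, gives $w_c=1-\exp[-27g^4\mu^2L^2/(256\pi)]$. Summing \eqn{general} over these cells bounds the total entropy from below by an extensive quantity, despite the long-range Coulomb correlations.

We now return to black cells and read off the initial condition. Suppose that $F_c\le\eta n_c$ in every cell, with $\eta<\kappa$. The ratio $F_c/n_c$ is the mean number of other gluons in the cell of a given gluon, and it equals $n_c$ for uncorrelated gluons. With $Y=\ln(1/x)$ and both sides averaged over a cell, Eqs.\,(\ref{general}) and (\ref{black}) give
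\begin{equation}
\label{profile}
\frac{dS}{dY\,d^2\bp}=\theta\;x\bar G(x,\bp,\Lambda^2),
\qquad
\kappa-\eta\le\theta\le1 ,
\end{equation}
where $\theta$ may vary between cells. When $\bar G$ depends logarithmically on the scale, the integral in \eqn{ansatz} is $\pi\Lambda^2\bar G(x,\bp,\Lambda^2)$ at leading logarithmic accuracy. To that accuracy \eqn{ansatz} holds for the entropy per unit $x$, with $\mathcal N=\theta/(\pi\Lambda^2)$.

Neither constant in \eqn{profile} can be improved as $\eta\to0$. Weakly occupied thermal modes approach $\theta=1$. For the other end, divide the cells into $J$ groups of $\bar N$ cells. Choose a group at random, and put one gluon in a fixed kinematic mode of each of its cells. With Wilson lines constant on each black cell, $n_c=1/J$, $F_c=0$, and the total entropy is at most $\kappa\bar N+\ln J$.

At high density the linear law fails. If $F_c\le Cn_c^2$, the third term of \eqn{black} and the upper bound in \eqn{general} place $s_c$ between two positive multiples of $\ln(1+n_c)$, for all $n_c$. The multiples depend only on $C$ and $M_c$.

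Finally, consider the eccentricities. Let $(b_c,\phi_c)$ be the cell positions relative to any common origin, and let $\mathcal E_m[s]=-\sum_cs_cb_c^me^{im\phi_c}/\sum_cs_cb_c^m$. Under the assumptions of \eqn{profile}, with $\kappa'=\kappa-\eta$, every harmonic obeys
\begin{equation}
\label{ecc}
\big|\mathcal E_m[s]-\mathcal E_m[n]\big|\le\frac{1-\kappa'}{2\sqrt{\kappa'}}
\ \xrightarrow{\ \eta\to0\ }\ 0.0316 .
\end{equation}
Indeed, with weights $n_cb_c^m$ the difference is $-\mathrm{Cov}(\theta,e^{im\phi})/\bar\theta$, where $\bar\theta$ is the mean of $\theta$. Its squared modulus is at most
\[
\frac{\mathrm{Var}\,\theta}{\bar\theta^2}\le\frac{(1-\bar\theta)(\bar\theta-\kappa')}{\bar\theta^2}\le\frac{(1-\kappa')^2}{4\kappa'} .
\]

\section{Discussion and Conclusions}

Colour neutrality fixes the entropy of one dilute cell, and colour randomization by the target makes the cell entropies nearly additive. For black cells, the sum of the separate entropies exceeds the total by at most $\sum_c[(1-\kappa)n_c+F_c]$. The same proof covers the cells of two hadrons together, provided their joint outgoing state is invariant under rotations of each cell. Under that condition it also bounds the error in adding projectile and target entropies, as is done in \cite{rvt}.

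Equation (\ref{ecc}) constrains the test with polarized protons suggested in \cite{rvt}. For spin $1/2$, $\bar G$ contains only the angular harmonics $0$ and $\pm1$ \cite{burkardt}. With $\zeta=be^{i\phi}$ and $d=\ave\zeta$, this implies $\ave{(\zeta-d)^m}=(1-m)(-d)^m$. For small cells, the eccentricities about the gluon centroid are therefore $|\mathcal E_m[n]|=(m-1)|d|^m/\ave{|\zeta-d|^m}$, and those of the entropy agree with them within \eqn{ecc}. This statement concerns the average profile. Since the incoming state is arbitrary, Eqs.\,(\ref{general}) and (\ref{black}) also apply to each configuration of a fluctuating proton.

Our results concern the vacuum-subtracted Wehrl entropy of gluons, at fixed cutoff and immediately after eikonal scattering. They include any entropy the selected modes had before the collision, and they omit quarks and later entropy production. The constants are optimal in the dilute black regime, but we do not claim this at high density or partial opacity. The identification of this entropy with that of the fluid remains the fast-thermalization hypothesis of \cite{rvt,rvtlong}. Under that hypothesis, Eqs.\,(\ref{profile}) and (\ref{ecc}) give the normalization and shape of the initial condition at a given $\Lambda$, with explicit errors.

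\end{document}
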